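\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\rmod}[1]{\textnormal{Mod-}#1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
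\newcommand{\bx}{\boxtimes}
\newcommand{\ov}{\overline}

\title{A Gelfand--Naimark theorem for $\mathrm W^*$-tensor categories without duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rigid $\mathrm C^*$-tensor categories can be realised by bimodules over a factor. We prove such a realisation theorem for $\mathrm W^*$-tensor categories that need not have duals or be semisimple. The only input is an operator-valued weight satisfying a projection formula. If the weight also satisfies base change and a modular invariance condition, then the category of multipliers is a bicommutant category. Conjugates and Fell absorption are consequences of these axioms.

As applications, the unitary representations of any measure groupoid form a bicommutant category, and so do the Hilbert spaces graded by a second countable locally compact group, with associator twisted by any Borel $3$-cocycle.
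\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a von Neumann algebra, and let $\Bim(R)$ be its tensor category of bimodules. A tensor functor $\cT\to\Bim(R)$ is the categorical analogue of a representation of an algebra on a Hilbert space. It has a commutant $\cT'$ and a bicommutant $\cT''$. One calls $\cT$ a \emph{bicommutant category} if it has a conjugation, compatible with that of $\Bim(R)$, and the comparison functor $\cT\to\cT''$ is an equivalence. These are the categorical analogues of von Neumann algebras.

Many tensor categories are given abstractly, with no $R$ in sight. This is typical of the `continuous' ones, whose objects are measurable bundles of Hilbert spaces and whose tensor products are direct integrals. Henriques and Wasserman \cite{HW} developed a three-functor formalism for such bundles, and derived Fell absorption for measure groupoids from its projection and base change formulas. They ask which other settings support a unitary formalism of that kind.

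In this paper we take projection and base change as axioms for an arbitrary $\mathrm W^*$-tensor category, with no symmetry and no underlying space. We show that the first axiom produces a fully faithful representation, and that the second makes the image equal to its bicommutant.

\subsection{Realisation theorems -- short historical overview}
For rigid categories, the existence of a fully faithful representation goes back to Popa's reconstruction of subfactors from their standard invariants \cite{Popa}. Categorical versions appear in \cite{HY,Yam,BHP,GY}. All of these use duals in an essential way.

Outside the rigid case, the results we know concern group-like objects. Vaes \cite{Vaes} constructed strictly outer actions of locally compact quantum groups, and Enock \cite{Enock} extended this to measured quantum groupoids. Bischoff and Karmakar \cite{BK} turn a given $G$-kernel \cite{Suth} of a compact group into a tensor functor. Abstract continuous tensor categories were introduced in \cite{MS}.

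Bicommutant categories are due to Henriques. The established examples come from fusion categories \cite{HP} and conformal nets \cite{Hen}.

\subsection{Weights on tensor categories}
Let $\cI$ be a separable $\mathrm W^*$-category with an associative tensor product. We do not ask for a unit, since in continuous examples the unit is supported on a null set. As for non-unital algebras, the unit is restored by passing to \emph{multipliers}, that is, to endofunctors of $\cI$ as a left $\cI$-module.

Fix a generator $\Omega$ of $\cI$. An \emph{invariant weight} on $\cI$ is a way of integrating out $\Omega$. It is a family of normal semifinite faithful operator-valued weights
\[
w_M\colon \End(\Omega\otimes M)_+\longrightarrow \widehat{\End(M)}_+ ,
\]
natural in $M$, which satisfies the \emph{projection formula}
\[
w_{M\otimes N}(a\otimes 1_N)=w_M(a)\otimes 1_N\qquad\text{whenever $w_M(a)$ is bounded.}
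\]
In a rigid category one can use partial traces. We write $\cM(\cI)$ for the tensor category of multipliers that preserve the weight. It receives a tensor functor $N\mapsto -\otimes N$ from $\cI$, which is an equivalence if $\cI$ is unital.

\begin{thmA}\label{A}
Let $\cI$ be a separable $\mathrm W^*$-tensor category, not necessarily unital, with an invariant weight. Then there are a von Neumann algebra $R$ and a fully faithful tensor functor
\[
\Phi\colon\cM(\cI)\longrightarrow\Bim(R).
\]
In particular, if $\cI$ has a simple unit, it is a full tensor subcategory of the bimodules over a factor.
\end{thmA}

The functor $\Omega\otimes-$ has a $\mathrm W^*$-adjoint $(\Omega\otimes-)^\dagger$ in the sense of \cite{HNP}. Such adjoints have no unit or counit, so there is in general no way of comparing $(\Omega\otimes-)^\dagger(M)\otimes N$ with $(\Omega\otimes-)^\dagger(M\otimes N)$. We will see that an invariant weight provides an isometry from the first to the second. We say that \emph{base change} holds if it is unitary. We call the weight \emph{modular} if its modular flow preserves the morphisms of $\cI$. Precise statements are in Definition~\ref{def:weight}.

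\begin{thmA}\label{B}
Suppose that the weight in Theorem~\ref{A} satisfies base change.
\begin{enumerate}
\item The comparison functor $\cM(\cI)\to\cM(\cI)''$ of $\Phi$ is an equivalence.
\item If the weight is modular, then $\cM(\cI)$ and $\Phi$ are bi-involutive, so that $\cM(\cI)$ is a bicommutant category.
\item If moreover $\cM(\cI)$ has simple unit, then the image $\Lambda$ of $\Omega^{\oplus\infty}$ satisfies
\[
\ov\Lambda\cong\Lambda,\qquad \Lambda\otimes X\cong\Lambda\cong X\otimes\Lambda\quad\text{for all }X\neq0 .
\]
\end{enumerate}
\end{thmA}

No duality is assumed in Theorem~\ref{B}. The conjugation is part of the conclusion, in the same way as the antipode of a locally compact quantum group is constructed from its Haar weights.

\subsection{Measure spaces, groups and groupoids}
When $\cI$ is the category of Hilbert bundles over a measure space, a choice of measure determines a candidate weight, and modularity is automatic. Projection and base change then amount to a single condition: a partial transpose of the associator is unitary (Corollary~\ref{cor:measured}). We work out the following cases of Theorems~\ref{A} and~\ref{B}.

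\begin{thmA}\label{C}\leavevmode
\begin{enumerate}
\item A separable $\mathrm W^*$-tensor category with simple unit, tensor generated by an object with a faithful normal left inverse, embeds fully faithfully in the bimodules over a factor.
\item For every measure groupoid $G$, the category $\Rep(G)$ is a bicommutant category.
\item For every second countable locally compact group $G$ and every Borel $3$-cocycle $\omega$, the category $\Hilb^\omega(G)$ is a bicommutant category.
\end{enumerate}
\end{thmA}

The first statement is a reconstruction theorem in which the index is allowed to be infinite. For finite groups, the third is proved in \cite{HP}.

\subsection{Scope of the results}
Some hypothesis is needed in Theorem~\ref{A}. Consider Hilbert spaces graded by the monoid $\{1,e\}$ with $e^2=e$. In a representation on a factor, which we may take to be of type~III, the object $e$ gives an endomorphism $\rho$ and a unitary $v\in\Hom(\rho,\rho^2)$ with $vv=\rho(v)v$. Then $\rho(v)=v$, so $\rho(\rho(y))=\rho(vyv^*)$, and $\rho$ is inner. The representation is therefore not full. We do not claim that an invariant weight is necessary, and we do not prove a general existence theorem for such weights.

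The original definition of bicommutant category asks for $R$ to be a hyperfinite factor. We allow any $R$, as in \cite{HPT}. This is unavoidable: bimodules over a hyperfinite algebra have injective endomorphism algebras, whereas the regular representation of a non-abelian free group does not.

Our algebra $R$ is generated by an operator-valued circular system. The construction comes from \cite{Shl}, and its non-tracial forms appear in \cite{GY,KW}. Free constructions were used to obtain fullness in \cite{Popa,Vaes}. The words `connection', `flat' and `biunitary' are borrowed from Ocneanu \cite{Ocn}, and our axioms are close in spirit to Woronowicz's manageability \cite{Wor}. The idea that a half-braiding is determined by its value on an absorbing object is from \cite{HP}.

What replaces duals is the identity \eqref{eq:mate} below. It characterises the projection formula, it is symmetric under conjugation, and it can be read off from any object of the bicommutant.

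\subsection{Outline}
Section~\ref{sec:defs} contains the definitions. Section~\ref{sec:frob} establishes a form of Frobenius reciprocity for operator-valued weights. We prove Theorem~\ref{A} in Section~\ref{sec:fock} and Theorem~\ref{B} in Section~\ref{sec:bicomm}. The applications are in Section~\ref{sec:app}.

\section{Connections and bicommutant categories}\label{sec:defs}

Hilbert spaces and preduals are separable. Functors are normal $*$-functors, and coherence isomorphisms are unitary. We write $\rmod Q$ for the category of right modules over a von Neumann algebra $Q$, and call a $\mathrm W^*$-category \emph{separable} if it is equivalent to one of these. Connes fusion is written $XY$ on objects and $\bx$ on morphisms, and its associators are suppressed.

We use two standard facts throughout \cite{HNP,HP}. Functors between module categories, and their natural transformations, are the same as bimodules and bimodule maps. If $X$ is a faithful right module then $f\mapsto 1_X\bx f$ is injective, and similarly on the other side.

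\subsection{Bicommutant categories}
Let $\Phi\colon\cT\to\Bim(R)$ be a tensor functor. An object of the \emph{commutant} $\cT'$ is a bimodule $Z$ with unitaries
\[
\varepsilon_X\colon Z\,\Phi(X)\to\Phi(X)\,Z,\qquad \varepsilon_{X\otimes Y}=(1\bx\varepsilon_Y)(\varepsilon_X\bx1),
\]
natural in $X\in\cT$. Morphisms are bimodule maps that commute with these unitaries. Likewise, an object of $\cT''$ is a bimodule $Y$ with unitaries
\[
\beta_Z\colon ZY\to YZ,\qquad \beta_{ZZ'}=(\beta_Z\bx1)(1\bx\beta_{Z'}),
\]
natural in $Z\in\cT'$. The comparison functor sends $X$ to $\Phi(X)$, with $\beta_Z=\varepsilon_X$.

\begin{definition}[\cite{HP,HPT}]
A \emph{bicommutant category} is a bi-involutive tensor category $\cT$ with a bi-involutive tensor functor to some $\Bim(R)$, such that $\cT\to\cT''$ is an equivalence.
\end{definition}

Here bi-involutive means that there is a conjugation $X\mapsto\ov X$, antilinear on morphisms, with coherent unitaries $\ov{\ov X}\cong X$ and $\ov{X\otimes Y}\cong\ov Y\otimes\ov X$.

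\subsection{Connections}
Let $K\in\Bim(Q)$ have faithful left action, so that $Q\subset B:=\End(K_Q)$. A \emph{weight} on $K$ is a normal semifinite faithful operator-valued weight $w$ from $B$ to $Q$ \cite{Haa}. Every right module $M$ is a summand of $(L^2Q)^{\oplus\infty}$. Amplifying and compressing $w$ gives an operator-valued weight $w_M$ from $\End(MK)$ to $\End(M)$, which does not depend on the embedding.

\begin{definition}
A \emph{connection} is a bimodule $X\in\Bim(Q)$ with a unitary bimodule map $u\colon KX\to XK$ such that
\begin{equation}\label{eq:proj}
w_{MX}\big((1_M\bx u)(a\bx 1_X)(1_M\bx u)^*\big)=w_M(a)\bx 1_X
\end{equation}
for all $M$ and all $a\in\End(MK)_+$ with $w_M(a)$ bounded.
\end{definition}

A morphism of connections is a bimodule map $x$ with $(x\bx1)u=u'(1\bx x)$. Connections form a $\mathrm W^*$-tensor category $\Conn(K,w)$, with $u_{XY}=(1\bx u_Y)(u_X\bx1)$. Lemma~\ref{lem:mate} will attach to each connection an isometry
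\[
u^\sharp\colon \ov KX\to X\ov K,
\]
called its \emph{mate}. The connection is \emph{biunitary} if $u^\sharp$ is unitary.

Let $A$ be a von Neumann algebra of bimodule endomorphisms of $K\oplus KK$, and put $u^{(2)}=(u\bx1)(1\bx u)\colon KKX\to XKK$. We call $u$ \emph{$A$-flat} if $u\oplus u^{(2)}$ intertwines $x\bx1_X$ with $1_X\bx x$ for all $x\in A$.

Choose a faithful normal state $\varphi$ on $Q$. Put $\psi=\varphi\circ w$, and let $\Delta=d\psi/d\varphi^{\mathrm{op}}$ be the spatial derivative on $K$. The unitaries $\Delta^{ir}$ implement $\sigma^\varphi_r$ on both actions of $Q$, so they can be fused with each other. We call $A$ \emph{modular} if it is normalised by $\Delta^{ir}\oplus(\Delta^{ir}\bx\Delta^{ir})$ for all $r\in\mathbb R$. Changing $\varphi$ multiplies these unitaries by left and right actions of elements of $Q$, so the condition does not depend on $\varphi$.

\subsection{Multipliers}\label{sec:mult}
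Let $\cI$ be a separable $\mathrm W^*$-category with a tensor product that is normal in each variable, and a unitary associator satisfying the pentagon axiom. Let $\Omega$ be a generator and $Q=\End(\Omega)$. We identify $\cI$ with $\rmod Q$, and $\Omega$ with $L^2Q$. Define the bimodule $K$ by
\[
MK=\Omega\otimes M ,
\]
and let $A$ be the image of $\End(\Omega\oplus\Omega\otimes\Omega)$ in the endomorphisms of $K\oplus KK$.

A \emph{multiplier} is a functor $F\colon\cI\to\cI$ with natural unitaries $u_N\colon F(N\otimes -)\to N\otimes F(-)$, compatible with the associator. Writing $F(M)=MX$ and $u=u_\Omega$, a multiplier is the same as an $A$-flat unitary $u\colon KX\to XK$. Indeed, flatness for $\End(\Omega)$ says that $u$ extends, uniquely, to a natural family $u_N$. Flatness for $\Hom(\Omega,\Omega\otimes\Omega)$ then says that $u_{\Omega\otimes\Omega}=u^{(2)}$, which is the compatibility with the associator evaluated on generators. We write $\Theta(N)$ for the multiplier $-\otimes N$.

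\begin{definition}\label{def:weight}
Assume that $\Omega\otimes-$ is faithful, which is automatic if $\cI$ is unital. An \emph{invariant weight} on $\cI$ is a weight on $K$ for which every $\Theta(N)$ is a connection. It satisfies \emph{base change} if $\Theta(\Omega)$ is biunitary, and it is \emph{modular} if $A$ is modular. We let $\cM(\cI)$ be the full tensor subcategory of $\Conn(K,w)$ consisting of the $A$-flat connections.
\end{definition}

If $\cI$ is unital, then every multiplier $F$ is isomorphic to $\Theta(F(1))$, and $\Theta$ is an equivalence. Without a unit, $\Theta$ need not be fully faithful.

\section{Frobenius reciprocity for operator-valued weights}\label{sec:frob}

Fix $Q$, $K$, $w$, $\varphi$ and $\psi$ as above. A right module map $k\colon L^2Q\to K$ is \emph{finite} if $w(kk^*)$ is bounded. Conjugating a right module map $k\colon L^2Q\to K$ gives a left module map $\bar k\colon L^2Q\to\ov K$, and similarly with $K$ and $\ov K$ exchanged.

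\subsection{Transposition}

\begin{lemma}\label{lem:sharp}
To each finite $k$ one can assign a right module map $k^\sharp\colon L^2Q\to\ov K$, antilinearly, so that:
\begin{enumerate}
\item $(l^\sharp)^*k^\sharp=w(lk^*)$, and $(akb)^\sharp=b^*k^\sharp a^*$ for $a,b\in Q$.
\item The ranges of the finite maps $k$ span a dense subspace of $K$, and those of the $k^\sharp$ span a dense subspace of $\ov K$. The supports of the elements $w(kk^*)$ have supremum $1$.
\item Let $k\colon L^2Q\to K$ and $k'\colon L^2Q\to\ov K$ be any right module maps. Then $k$ is finite with $k^\sharp=k'$ if and only if
\begin{equation}\label{eq:sharp}
\big(\ov{l^\sharp}\big)^*\,k=(k')^*\,\bar l\qquad\text{for all finite }l .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL=\End\big((L^2Q\oplus K)_Q\big)$, with its two diagonal projections $e_1$ and $e_2$. The corners of its standard form are $e_1L^2\cL e_1=L^2Q$, $e_2L^2\cL e_1=K$ and $e_1L^2\cL e_2=\ov K$. Equip $\cL$ with the weight $\varphi\oplus\psi$. Let $\mathfrak n$ be the set of $y\in\cL e_2$ with $\psi(y^*y)<\infty$. For $y\in\mathfrak n$, write $y\psi^{1/2}$ for the GNS vector, and $\psi^{1/2}y^*$ for its image under the modular conjugation.

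We use the description of $\mathfrak n$ by left bounded vectors \cite[\S VI.1, \S VII.2]{Tak}. For $x\in\cL e_2$ and $\zeta\in L^2\cL e_2$,
\begin{equation}\label{eq:bounded}
x\in\mathfrak n\text{ and }\zeta=x\psi^{1/2}\quad\Longleftrightarrow\quad x(\psi^{1/2}y^*)=\zeta y^*\ \text{ for all }y\in\mathfrak n .
\end{equation}
As $e_1$ has central support $1$, it is enough to test this on $y\in e_1\mathfrak n$. For such $y$, let $f_n\in Q$ be the spectral projection of $w(y^*y)$ for $[0,n]$. Then $f_n\uparrow1$, the map $f_ny^*$ is finite, and $yf_n\psi^{1/2}\to y\psi^{1/2}$. It is therefore enough to test \eqref{eq:bounded} on $y=l^*$ with $l$ finite. It also follows that the vectors $l^*\psi^{1/2}$ are dense in $\ov K$.

For $k$ finite and $a\in Q$, set
\[
k^\sharp(a\varphi^{1/2})=k^*a\,\psi^{1/2}.
\]
The identity $\psi(b^*lk^*a)=\varphi(b^*w(lk^*)a)$ shows that $k^\sharp$ is bounded, and gives the first formula in (1). The second is immediate. The map $k^\sharp$ commutes with the right action of analytic elements of $Q$, because $\sigma^\psi$ restricts to $\sigma^\varphi$ on $Q$ \cite{Haa}. Hence it is a right module map.

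In (2), the first claim follows from the semifiniteness of $w$, and the second was just proved. If a projection $f\in Q$ annihilates every $w(kk^*)$, then $fk=0$ for all finite $k$, because $w$ is faithful. So $fK=0$, and $f=0$.

For (3), note that $\bar l^{\,*}\zeta=\zeta l$ and $\ov{l^\sharp}(a\varphi^{1/2})=a\psi^{1/2}l$. The adjoint of \eqref{eq:sharp} therefore reads
\[
k^*a\,(\psi^{1/2}l)=k'(a\varphi^{1/2})\,l\qquad(a\in Q,\ l\text{ finite}).
\]
By \eqref{eq:bounded}, this holds if and only if $k^*a\in\mathfrak n$ and $k^*a\psi^{1/2}=k'(a\varphi^{1/2})$ for all $a$. In that case $\varphi(a^*w(kk^*)a)\le\|k'\|^2\varphi(a^*a)$ for all $a$, so $k$ is finite and $k'=k^\sharp$.
\end{proof}

\subsection{The mate of a connection}

\begin{lemma}\label{lem:mate}
A unitary bimodule map $u\colon KX\to XK$ is a connection if and only if there is an isometric bimodule map $u^\sharp\colon\ov KX\to X\ov K$ such that
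\begin{equation}\label{eq:mate}
\big(1_X\bx\ov{l^\sharp}\big)^*\,u\,(k\bx1_X)=(k^\sharp\bx1_X)^*\,(u^\sharp)^*\,(1_X\bx\bar l)
\end{equation}
as operators on $X$, for all finite $k$ and $l$. The map $u^\sharp$ is unique, is natural in the connection, and satisfies $u^\sharp_{XY}=(1\bx u_Y^\sharp)(u_X^\sharp\bx1)$.
\end{lemma}

\begin{proof}
Both conditions are unchanged if we replace $Q$ by $Q\mathbin{\bar\otimes}B(\ell^2)$ and amplify all the data. For \eqref{eq:proj} this is clear. For \eqref{eq:mate} it holds because the matrix entries of a finite map are finite, and $(k^\sharp)_{ij}=(k_{ji})^\sharp$. So we assume that $Q$ is properly infinite.

Every right module now embeds in $L^2Q$. Write $X=eL^2Q$, with left action $\rho\colon Q\to eQe$. Then $XK=eK$ and $X\ov K=e\ov K$. For a right module map $k\colon L^2Q\to K$, put
\[
\rho(k):=u\,(k\bx1_X)\,e\colon L^2Q\to K .
\]
We have $\rho(akb)=\rho(a)\rho(k)\rho(b)$ and $\rho(k)^*\rho(l)=\rho(k^*l)$. It is enough to check \eqref{eq:proj} for $M=L^2Q$, and every positive element of $B$ has the form $kk^*$. So $u$ is a connection exactly when
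\begin{equation}\label{eq:rho}
w\big(\rho(k)\rho(k)^*\big)=\rho\big(w(kk^*)\big)\qquad\text{for all finite }k.
\end{equation}

Assume \eqref{eq:rho}. By polarisation and Lemma~\ref{lem:sharp}(1),(2), the formula
\begin{equation}\label{eq:defmate}
u^\sharp\,(k^\sharp\bx1_X)\,e=\rho(k)^\sharp
\end{equation}
defines an isometric bimodule map. Equation \eqref{eq:mate} is then \eqref{eq:sharp} for $\rho(k)$. Conversely, assume \eqref{eq:mate}. By Lemma~\ref{lem:sharp}(3), $\rho(k)$ is finite and \eqref{eq:defmate} holds. As $u^\sharp$ is isometric, \eqref{eq:rho} follows.

The remaining claims follow from \eqref{eq:defmate}. If $x\colon X\to X'$ is a morphism then so is $x^*$, and applying $\sharp$ to $x^*\rho'(k)=\rho(k)x^*$ gives $\rho'(k)^\sharp x=x\rho(k)^\sharp$. For a tensor product we have $\rho_{XY}(k)=\rho_Y(\rho_X(k))$.
\end{proof}

\begin{corollary}\label{cor:conj}
If $(X,u)$ is a biunitary connection, then so is $\ov X$, with
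\[
u_{\ov X}=\big(\ov{u^\sharp}\big)^*\qquad\text{and}\qquad u^\sharp_{\ov X}=\bar u^{\,*}.
\]
This makes the biunitary connections into a bi-involutive tensor category.
\end{corollary}

\begin{proof}
The conjugate of \eqref{eq:mate} is
\[
(l^\sharp\bx1)^*\,\bar u\,(1\bx\bar k)=\big(1\bx\ov{k^\sharp}\big)^*\,\big(\ov{u^\sharp}\big)^*\,(l\bx1).
\]
This is \eqref{eq:mate} for $\ov X$, with $k$ and $l$ exchanged. By the naturality and multiplicativity of mates, the coherence isomorphisms for the conjugation of $\Bim(Q)$ are morphisms of connections.
\end{proof}

\section{The Fock representation}\label{sec:fock}

The goal of this section is the following result. It contains Theorem~\ref{A}, because $\cM(\cI)$ is a full tensor subcategory of $\Conn(K,w)$, and the endomorphism algebra of the unit of $\Bim(R)$ is the centre of $R$.

\begin{theorem}\label{thm:fock}
For every bimodule $K$ with a weight $w$, there are a von Neumann algebra $R$ and a fully faithful tensor functor $\Phi\colon\Conn(K,w)\to\Bim(R)$. Its restriction to the biunitary connections is bi-involutive.
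\end{theorem}

After amplifying, we assume that $Q$ is properly infinite. We keep the notation $X=eL^2Q$ and $\rho$ from the proof of Lemma~\ref{lem:mate}.

\subsection{The von Neumann algebra}
Let $K_j$ and $\ov K_j$, for $j\in\mathbb N$, be copies of $K$ and $\ov K$. Put
\[
\cH=\bigoplus_j\,(K_j\oplus\ov K_j),\qquad \cF=L^2Q\oplus\cH\oplus\cH\cH\oplus\cdots .
\]
Let $\iota\colon L^2Q\to\cF$ be the inclusion, and let $\xi_0=\varphi^{1/2}$. Let $J$ be the antiunitary involution of $\cF$ that reverses words and conjugates their letters.

A right module map $\xi\colon L^2Q\to\cH$ has a creation operator $L(\xi)=\xi\bx1_\cF$ on $\cF$. We use a subscript $j$ for maps and vectors placed in the $j$-th copy. For finite $k$, set
\[
c_j(k)=L(k_j)+L(k_j^\sharp)^*,\qquad d_j(k)=Jc_j(k)J=(1\bx\bar k_j)+\big(1\bx\ov{k^\sharp_j}\big)^* .
\]
Let $R$ be the von Neumann algebra generated by the left action of $Q$ and the operators $c_j(k)$.

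The modular group of $\varphi\oplus\psi$ on $L^2\cL$ preserves $L^2Q$, $K$ and $\ov K$, and on $K$ it is the group $\Delta^{ir}$ of Section~\ref{sec:defs}. Applying it to every letter gives a unitary group on $\cF$, which we also denote by $\Delta^{ir}$. The next statement is of a known type \cite{GY,KW}. We include a proof in our setting.

\begin{proposition}\label{prop:standard}
The vector $\xi_0$ is cyclic and separating for $R$, and its Tomita operator is $S=J\Delta^{1/2}$. In particular $\cF=L^2R$.
\end{proposition}

\begin{proof}
Left and right creation operators commute. For a left module map $\eta\colon L^2Q\to\cH$, we have $[L(\xi)^*,1\bx\eta]=\iota\,\xi^*\eta\,\iota^*$. Therefore
\[
[c_i(k),d_j(l)]=\delta_{ij}\;\iota\Big((k^\sharp)^*\bar l-\big(\ov{l^\sharp}\big)^*k\Big)\iota^*=0
\]
by \eqref{eq:sharp}. Also $[c_i(k),d_j(l)^*]=0$, because $K_i$ is orthogonal to $\ov K_j$. So $JRJ\subset R'$. By Lemma~\ref{lem:sharp}(2) and induction on the length of words, $\xi_0$ is cyclic for $R$. It is then cyclic for $JRJ$, and hence separating for $R$.

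Since $w\circ\sigma_r^\psi=\sigma_r^\varphi\circ w$, the group $\sigma_r=\operatorname{Ad}\Delta^{ir}$ permutes the generators of $R$. Let $\mathcal S$ be the set of $y\in R$ such that $y\xi_0$ is in the domain of $\Delta^{1/2}$ and $J\Delta^{1/2}y\xi_0=y^*\xi_0$. We have $c_j(k)\xi_0=(k\varphi^{1/2})_j$ and $c_j(k)^*\xi_0=(k^*\psi^{1/2})_j$. By the modular theory of $\cL$, the set $\mathcal S$ thus contains the generators of $R$ and their adjoints. It then contains their Gaussian averages under $\sigma$, which are entire.

An entire element $y$ lies in $\mathcal S$ exactly when $J\sigma_{-i/2}(y)J\xi_0=y^*\xi_0$. As $JRJ\subset R'$, this condition is preserved by products. So $\mathcal S$ contains a $\sigma$-invariant weakly dense $*$-subalgebra $R_0$ of $R$. The space $R_0\xi_0$ is a core for both $S$ and $J\Delta^{1/2}$, and they agree on it.
\end{proof}

\subsection{The tensor functor}
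Let $(X,u)$ be a connection. Moving $X$ past one letter at a time, by means of $u$ and $u^\sharp$, gives an isometric $Q$-$Q$-bimodule map
\[
U=U_X\colon\cF X\longrightarrow X\cF=e\cF .
\]
It is natural in $X$, and $U_{XY}=(1\bx U_Y)(U_X\bx1)$. It is unitary if $X$ is biunitary.

\begin{lemma}
The homomorphism $\rho$ extends to a normal unital homomorphism $\tilde\rho\colon R\to eRe$ with
\begin{equation}\label{eq:tilde}
\tilde\rho(c_j(k))=c_j(\rho(k)),\qquad\tilde\rho(y)\,U=U\,(y\bx1_X)\quad(y\in R).
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho(k^\sharp)=\rho(k)^\sharp$, and let $\xi,\xi'$ be of the form $k_j$ or $k_j^\sharp$. By construction, $L(\rho\xi)U=U(L(\xi)\bx1)$. We also have $L(\rho\xi)^*U=U(L(\xi)^*\bx1)$. Indeed, both sides vanish on $X\subset\cF X$, and they agree on the range of $L(\xi')\bx1$ because $\rho(\xi)^*\rho(\xi')=\rho(\xi^*\xi')$.

Let $C\subset eRe$ be the von Neumann algebra generated by $\rho(Q)$ and the $c_j(\rho(k))$. The range of $U$ is invariant under $C$. It contains $e\xi_0$, which is separating for $eRe$. Hence $y\mapsto U^*yU$ is an isomorphism from $C$ onto $R\bx1_X$. We obtain $\tilde\rho$ by composing $y\mapsto y\bx1_X$ with its inverse.
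\end{proof}

Define $\Phi(X)$ to be the right $R$-module $X\cF=eL^2R$, with left action $\tilde\rho$. On morphisms put $\Phi(x)=x\bx1_\cF$. The canonical unitary
\[
\Phi(X)\bx_R\Phi(Y)=X\bx_Q\Phi(Y)=\Phi(XY)
\]
is left $R$-linear, because $\tilde\rho_Y\tilde\rho_X$ and $\tilde\rho_{XY}$ agree on generators. It is built from associators and unitors, so $\Phi$ is a tensor functor. It is clearly faithful.

Suppose that $X$ is biunitary. Then $\Phi(X)$ has two models, identified by $U$: the left action of $R$ is the standard one on $\cF X$, and the right action is the standard one on $X\cF$. By Proposition~\ref{prop:standard}, conjugation turns these into the standard right action on $\ov X\cF$ and the standard left action on $\cF\ov X$. By Corollary~\ref{cor:conj} we have $U_{\ov X}=\ov{U_X}^{\,*}$. So
\[
\ov{U_X}\colon\Phi(\ov X)\longrightarrow\ov{\Phi(X)}
\]
is a natural unitary map of $R$-$R$-bimodules. Its compatibility with double conjugates is the identity $U_{\ov X}=\ov{U_X}^{\,*}$, and its compatibility with tensor products is the multiplicativity of $U$. Thus $\Phi$ is bi-involutive on biunitary connections.

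\subsection{Fullness}
We finish the proof of Theorem~\ref{thm:fock}. A bimodule map $\Phi(X)\to\Phi(X')$ is an element $x\in e'Re$ with $x\tilde\rho(y)=\tilde\rho'(y)x$ for all $y\in R$. The operator $\iota^*x\iota$ commutes with the right action of $Q$, so it is an element of $e'Qe$. Let $x_0\in R$ be the difference between $x$ and this element. We show that $x_0=0$.

Let $\pi_j$ be the projection onto the words of length at least two whose first letter is $\ov K_j$. We claim that
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\pi_j\,x\,\zeta_j=0\qquad\text{for all }\zeta\in\ov K .
\end{equation}
By linearity and density, we may take $\zeta=\bar l\zeta'$ with $l$ finite and $\zeta'\in L^2Q$. Then $\zeta_j=d_j(l)\zeta'$, so $\pi_jx\zeta_j=\pi_jd_j(l)x\zeta'$. The operators $\pi_jd_j(l)$ are uniformly bounded, and vanish on words that do not involve the index $j$. They therefore tend to zero strongly, which proves \eqref{eq:limit}.

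Now apply the relation $x\,c_j(\rho k)^*=c_j(\rho'k)^*x$ to $\xi_0$, and project with $\pi_j$:
\[
\pi_j\,x\,\big(\rho(k)^\sharp\xi_0\big)_j=L\big(\rho'(k)^\sharp_j\big)\,x_0\xi_0+\pi_j\,L\big(\rho'(k)_j\big)^*\,x\xi_0 .
\]
As $j\to\infty$, the left side tends to zero by \eqref{eq:limit}. So does the last term, since the operators $L(\rho'(k)_j)$ have orthogonal ranges. The squared norm of the remaining term is
\[
\big\langle\rho'(w(kk^*))\,x_0\xi_0,\;x_0\xi_0\big\rangle .
\]
This is independent of $j$, so it vanishes. Lemma~\ref{lem:sharp}(2) now gives $x_0\xi_0=0$, and so $x_0=0$.

Thus $x\in e'Qe$, and it is a bimodule map $X\to X'$. Restricting $x\,c_j(\rho k)=c_j(\rho'k)\,x$ to $L^2Q$ gives $x\rho(k)=\rho'(k)x$ for all finite $k$. By Lemma~\ref{lem:sharp}(2), this says that $x$ is a morphism of connections. \qed

\section{The bicommutant theorem}\label{sec:bicomm}

We keep the notation of the previous section. Fix a von Neumann algebra $A$ of bimodule endomorphisms of $K\oplus KK$, and let $\cT$ be the tensor category of all $A$-flat biunitary connections. We let $A$ act on $\cF$ through the summand $K_1\oplus K_1K_1$, and by zero on its complement. Flatness then means that $U(x\bx1)=(1\bx x)U$ for all $x\in A$.

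\subsection{Conjugates of flat connections}

\begin{proposition}\label{prop:flatconj}
If $A$ is modular, then $\cT$ is closed under conjugation.
\end{proposition}

\begin{proof}
Let $X\in\cT$. Since $U_{\ov X}=\ov U^{\,*}$, we must show that $U(x\bx1)=(1\bx x)U$ for all $x\in JAJ$.

Call a pair $(\xi,\xi')$ of right $Q$-module maps $L^2Q\to\cF$ \emph{adjoint} if $\xi(\xi_0)$ is in the domain of $S$ and $S\xi(\xi_0)=\xi'(\xi_0)$. For example, $(y\iota,y^*\iota)$ is adjoint for every $y\in R$. Put $\rho(\xi)=U(\xi\bx1_X)e$. We first show that $\rho$ preserves adjoint pairs.

Given an adjoint pair, there is a closed operator $T$ affiliated with $R$ such that $T\xi_0=\xi(\xi_0)$ and $T^*\xi_0=\xi'(\xi_0)$ \cite[\S VI.1]{Tak}. Let $f_n$ and $f'_n$ be the spectral projections of $|T^*|$ and $|T|$ for $[0,n]$, and put $y_n=Tf'_n\in R$. Then $y_n\iota=f_n\xi$ and $y_n^*\iota=f'_n\xi'$, as these are right module maps that agree on $\xi_0$. By \eqref{eq:tilde},
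\[
\tilde\rho(y_n)\xi_0=\rho(f_n\xi)\xi_0\longrightarrow\rho(\xi)\xi_0,\qquad
\tilde\rho(y_n)^*\xi_0=\rho(f_n'\xi')\xi_0\longrightarrow\rho(\xi')\xi_0 .
\]
As $S$ is closed, the pair $(\rho(\xi),\rho(\xi'))$ is adjoint.

Now let $x\in A$ be entire for $\sigma_r=\operatorname{Ad}\Delta^{ir}$, and put $x'=J\sigma_{-i/2}(x)J$. Then $x'S\subset Sx$, so $(x\xi,x'\xi')$ is adjoint whenever $(\xi,\xi')$ is. Flatness gives $\rho(x\xi)=x\rho(\xi)$. Hence
\[
\rho(x'\xi')\xi_0=S\rho(x\xi)\xi_0=Sx\rho(\xi)\xi_0=x'\rho(\xi')\xi_0 ,
\]
and so $\rho(x'\xi')=x'\rho(\xi')$. The ranges of the maps $y^*\iota\bx1_X$ span a dense subspace of $\cF X$. It follows that $U(x'\bx1)=(1\bx x')U$. Because $A$ is modular, the elements $x'$ are $\sigma$-weakly dense in $JAJ$.
\end{proof}

\subsection{Equivariant bimodules}
The category $\cT$ acts on $Q$ through $X\mapsto X$, and on $R$ through $\Phi$. A bimodule between any two of these algebras is \emph{equivariant} if it carries natural multiplicative unitaries $\varepsilon_X$ that move $X\in\cT$ from its right to its left. Equivariant bimodules can be fused, and the equivariant $R$-$R$-bimodules form $\cT'$.

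The $Q$-$Q$-bimodules $K$, $\ov K$ and $\cF$ are equivariant, by means of $u$, $u^\sharp$ and $U$. The bimodule $I={}_Q\cF_R$ is equivariant, because $I\,\Phi(X)=XI$. The bimodule $\bar I={}_R\cF_Q$ is equivariant by means of $U\colon\bar IX\to\Phi(X)\bar I$. This map is left $R$-linear by \eqref{eq:tilde}, and unitary because $X$ is biunitary. We have $I\bar I=\cF$ equivariantly. Put
\[
P=\bar II\in\cT',\qquad\text{so that}\qquad P^{n+1}=\bar I\,\cF^n\,I .
\]
Every equivariant map $x\colon\cF^n\to\cF^{n'}$ gives a morphism $1\bx x\bx1\colon P^{n+1}\to P^{n'+1}$ in $\cT'$. The first step of the next proof is a unitary form of faithfully flat descent.

\begin{proposition}\label{prop:descent}
Let $(Y,\beta)\in\cT''$. There are $X\in\cT$ and a unitary bimodule map $Y\cong\Phi(X)$ which takes $\beta_P$ to the unitary $\varepsilon_X$ of $P$.
\end{proposition}

\begin{proof}
\emph{Step 1: descent to $Q$.} We have $P\bx_RY=\cF\bx_QY$ and $Y\bx_RP=Y\bx_Q\cF$. In the rest of the proof, all fusions are over $Q$. Naturality of $\beta$ for $1\bx\iota\bx1\colon P\to P^2$ reads
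\[
(\beta_P\bx1_\cF)(1_\cF\bx\beta_P)(1_\cF\bx\iota\bx1_Y)=(1_Y\bx\iota\bx1_\cF)\,\beta_P .
\]
Define isometries
\[
a=\beta_P(\iota\bx1_Y)\colon Y\to Y\cF,\qquad b=\beta_P^*(1_Y\bx\iota)\colon Y\to\cF Y .
\]
The first is a map of $Q$-$R$-bimodules, and the second is a map of $R$-$Q$-bimodules. The relation above becomes
\begin{equation}\label{eq:descent}
1_\cF\bx a=(b\bx1_\cF)\,\beta_P .
\end{equation}
As $\beta_P$ is unitary, we get $1_\cF\bx aa^*=bb^*\bx1_\cF$. Compressing the first factor by $\iota$ shows that $aa^*=\pi\bx1_\cF$ for a $Q$-$Q$-bimodule endomorphism $\pi$ of $Y$. It follows that $\pi$ is a projection, and that $bb^*=1_\cF\bx\pi$.

Put $X=\pi Y$. Then $a\colon Y\to X\cF$ and $b\colon Y\to\cF X$ are unitary. Let $V=ab^*\colon\cF X\to X\cF$, and identify $Y$ with $X\cF$ by means of $a$. The right action of $R$ is then the standard one, and the left action is $y\mapsto V(y\bx1_X)V^*$. By \eqref{eq:descent}, we have $\beta_P=V\bx1_\cF$.

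\smallskip
\emph{Step 2: the shape of $V$.} Let $V^{(n)}\colon\cF^nX\to X\cF^n$ be the $n$-fold iterate of $V$, with $V^{(0)}=1$. By multiplicativity,
\[
\beta_{P^{n+1}}=(V\bx1)\,(1_\cF\bx V^{(n)}\bx1_\cF).
\]
Naturality of $\beta$ therefore gives
\begin{equation}\label{eq:Vnat}
V^{(n')}(x\bx1_X)=(1_X\bx x)\,V^{(n)}
\end{equation}
for every equivariant $x\colon\cF^n\to\cF^{n'}$.

Taking $x=\iota$ shows that $V$ is the identity on $X$. Next take the partial isometries of $\cF$ between the copies $K_j$, and between the copies $\ov K_j$. We find that $V$ restricts to unitaries
\[
u\colon K_jX\to XK_j,\qquad u'\colon\ov K_jX\to X\ov K_j,
\]
which do not depend on $j$. Now take the map $\cF\cF\to\cF$ that concatenates words on $\cH\cF$ and vanishes on the complement. By induction on length, $V$ acts on every word by iterating $u$ and $u'$. Finally, taking $x\in A$ shows that $u$ is $A$-flat.

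\smallskip
\emph{Step 3: $u$ is a biunitary connection.} The two actions of $R$ on $Y$ commute. So $V(c_1(k)\bx1)V^*$ commutes with $1\bx d_1(l)$. Compressing this relation to $X\subset X\cF$ gives
\[
\big(1\bx\ov{l^\sharp}\big)^*\,u\,(k\bx1)=(k^\sharp\bx1)^*\,(u')^*\,(1\bx\bar l).
\]
By Lemma~\ref{lem:mate}, $(X,u)$ is a connection with mate $u'$. Hence $X\in\cT$ and $V=U_X$. It follows that $Y=\Phi(X)$, and that $\beta_P=U_X\bx1_\cF$ is the unitary $\varepsilon_X$ of $P$.
\end{proof}

\subsection{Absorption}
It remains to show that $\beta$ is determined by $\beta_P$. For this we need an abstract form of Fell absorption.

\begin{definition}\label{def:abs}
We say that $K$ is \emph{absorbing} for $\cT$ if it is faithful as a right module, and there are a faithful right module $\Omega$, a functor $\Theta\colon\rmod Q\to\cT$, and natural unitaries
\[
\kappa_M\colon MK\to\Omega\,\Theta(M)\ \text{ in }\rmod Q,\qquad
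\theta_{M,X}\colon\Theta(MX)\to\Theta(M)X\ \text{ in }\cT,
\]
such that $(1_\Omega\bx\theta_{M,X})\,\kappa_{MX}\,(1_M\bx u_X)=\kappa_M\bx1_X$.
\end{definition}

\begin{lemma}\label{lem:abs}
If $K$ is absorbing, then for every equivariant $Q$-$R$-bimodule $W$ there is an equivariant isometry $KW\to(KI)^{\oplus\infty}$.
\end{lemma}

\begin{proof}
Consider the unitaries
\[
\chi_M=(1_\Omega\bx\varepsilon_{\Theta(M)}^*)(\kappa_M\bx1_W)\colon MKW\longrightarrow(\Omega W)\,\Phi(\Theta(M)),
\]
which are natural in $M$. The equivariant structure of $KW$ gives a map $MKW\Phi(X)\to(MX)KW$. Transport it along $\chi_M\bx1$ and $\chi_{MX}$. By the relation in Definition~\ref{def:abs}, and the naturality and multiplicativity of $\varepsilon$, the result is $1_{\Omega W}\bx\Phi(\theta_{M,X}^*)$.

The same applies to $I^{\oplus\infty}$ in place of $W$. The right $R$-module $\Omega I$ is faithful, so there is an isometry of right $R$-modules $v\colon\Omega W\to\Omega I^{\oplus\infty}$. The maps $v\bx1$ are natural in $M$, and commute with $1\bx\Phi(\theta^*_{M,X})$. They therefore define an equivariant isometry of bimodules.
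\end{proof}

\begin{theorem}\label{thm:bicomm}
If $K$ is absorbing for $\cT$, then $\cT\to\cT''$ is an equivalence. If in addition $A$ is modular, then $\cT$ is a bicommutant category.
\end{theorem}

\begin{proof}
The comparison functor is fully faithful because $\Phi$ is. By Proposition~\ref{prop:descent}, it suffices to show that two structures $\beta$ and $\beta'$ on the same bimodule are equal if $\beta_P=\beta'_P$.

They agree on $P^2=\bar I\cF I$, and hence on all its subobjects in $\cT'$. Put $\Pi=\bar IKI$. As $\cF$ contains infinitely many copies of $K$, we have $\Pi^{\oplus\infty}\subset P^2$. Let $Z\in\cT'$. By Lemma~\ref{lem:abs} applied to $W=IZ$, the object $\Pi Z$ embeds in $\Pi^{\oplus\infty}$. So $\beta$ and $\beta'$ agree on both $\Pi$ and $\Pi Z$, and multiplicativity gives
\[
1_\Pi\bx\beta_Z=1_\Pi\bx\beta'_Z .
\]
The right $R$-module $\Pi$ contains $KI$, so it is faithful. Hence $\beta_Z=\beta'_Z$.

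The last statement follows from Proposition~\ref{prop:flatconj} and Theorem~\ref{thm:fock}.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
We return to the notation of \S\ref{sec:mult}, where $\Omega=L^2Q$. Put $\Lambda_0=\Theta(\Omega)$. As right modules, $\Lambda_0$ and $K$ are both $\Omega\otimes\Omega$. Base change gives isomorphisms of right $Q$-modules
\[
\ov K\Lambda_0\cong\Lambda_0\ov K\cong K\ov K\cong L^2B .
\]
The last one is faithful. So $\Lambda_0$ and $K$ are faithful right modules.

For a multiplier $F=-\bx X$, the structure maps $-\otimes F(M)\cong F(-\otimes M)$ form an isomorphism of multipliers
\[
\theta_{M,X}\colon\Theta(MX)\to\Theta(M)X .
\]
Every $\Theta(N)$ is biunitary, being a summand of $\Lambda_0^{\oplus\infty}$. For $X\in\cM(\cI)$, the connection $\Lambda_0X\cong\Theta(\Omega X)$ is therefore biunitary. Hence $1_{\Lambda_0}\bx u_X^\sharp$ is unitary, and so is $u_X^\sharp$. This shows that $\cM(\cI)=\cT$.

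Let $\kappa_M$ be the identity of $\Omega\otimes M$. The map $1_\Omega\bx\theta_{M,X}$ is the inverse of $1_M\bx u_X$, so $K$ is absorbing. Parts (1) and (2) now follow from Theorem~\ref{thm:bicomm}.

If the unit is simple, then $R$ is a factor. For $X\ne0$, the algebra $R$ acts faithfully on the right of $\Phi(X)$. As $\Phi(X)\cong\cF X$ as right $Q$-modules, $X$ is a faithful right module. Thus $\Omega^{\oplus\infty}X\cong\Omega^{\oplus\infty}$, and applying $\Theta$ gives $\Lambda X\cong\Lambda$. Conjugating, we get $X\ov\Lambda\cong\ov\Lambda$ for all $X\neq0$. Hence $\Lambda\cong\Lambda\ov\Lambda\cong\ov\Lambda$, and (3) follows. \qed

\section{Applications: left inverses, measure groupoids and twisted groups}\label{sec:app}

\subsection{Objects with a left inverse}
Let $\cI$ be a separable unital $\mathrm W^*$-tensor category. A \emph{faithful normal left inverse} of an object $N$ (compare \cite{LR}) is a family of faithful normal conditional expectations $E_M\colon\End(N\otimes M)\to\End(M)$, natural in $M$, such that $E_{M\otimes M'}(a\otimes1)=E_M(a)\otimes1$.

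\begin{proof}[Proof of Theorem~\ref{C}(1)]
By assumption, $\Omega=\bigoplus_{n\ge0}N^{\otimes n}$ is a generator. Iterating $E$ gives left inverses $E^n$ of $N^{\otimes n}$. For $a\in\End(\Omega\otimes M)$ with diagonal entries $a_{nn}$, put
\[
w_M(a)=\sum_{n\ge0}2^{-n-1}E^n_M(a_{nn}).
\]
This is a faithful normal conditional expectation. It is natural in $M$ and satisfies the projection formula, so Theorem~\ref{A} applies.
\end{proof}

\subsection{Weights from measures}
Suppose that $Q$ has a normal semifinite faithful trace $\tau$, for instance that $Q$ is commutative and $\tau$ is a measure. For any bimodule $K$, the algebra $B=\End(K_Q)$ has a trace determined by $\operatorname{Tr}(kk^*)=\tau(k^*k)$. If the left action is faithful, there is a unique weight $w$ on $K$ with $\tau\circ w=\operatorname{Tr}$ \cite{Haa}. We call it the \emph{tracial weight}.

Write $\varphi=\tau(h\,\cdot)$, so that $\psi=\operatorname{Tr}(h\,\cdot)$. Then $\Delta^{ir}\zeta=h^{ir}\zeta h^{-ir}$, both on $K$ and on $KK$. These unitaries commute with all bimodule maps, so \emph{every $A$ is modular}.

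A map $k$ with $\tau(k^*k)<\infty$ is determined by the vector $k\tau^{1/2}\in K$. If $k$ is finite, the definition of $k^\sharp$ shows that it corresponds to the conjugate vector in $\ov K$. It is enough to test \eqref{eq:mate} on such maps, because $(kf)^\sharp=fk^\sharp$ for projections $f$ of finite trace. Equation \eqref{eq:mate} then says that $(u^\sharp)^*$ is the partial transpose of $u$ in the variable $K$. Theorem~\ref{B} becomes:

\begin{corollary}\label{cor:measured}
Let $\cI$ be the category of measurable bundles of Hilbert spaces over a standard measure space, with an associative tensor product such that $\Omega\otimes-$ is faithful. Suppose that, for some measure in the class, the associator $K\Theta(\Omega)\to\Theta(\Omega)K$ has a unitary partial transpose in the sense of \eqref{eq:mate}. Then $\cM(\cI)$ is a bicommutant category.
\end{corollary}

\subsection{Measure groupoids}
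Let $G$ be a standard measure groupoid \cite{Hahn}, with Haar system $(\lambda^x)$ and quasi-invariant probability measure $\mu$ on $G_0$. Put $\nu=\int\lambda^x\,d\mu(x)$. We use the notation of \cite[\S5]{HW}. The source and target maps are $s,t\colon G_1\to G_0$, and $p,m,q\colon G_2\to G_1$ send a composable pair to its first arrow, its composite and its second arrow. A representation is a Hilbert bundle $H$ over $G_0$ with a unitary $\alpha\colon s^\star H\to t^\star H$ such that $m^\star\alpha=q^\star\alpha\circ p^\star\alpha$.

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Let $Q=L^\infty(G_0)$. Let $K=L^2(G_1,\nu)$, with left action through $s$, right action through $t$, and the tracial weight of $\mu$. Then $MK=t_\star s^\star M$, and $KK=L^2(G_2)$ by \cite[Proposition~3.7]{HW}. Let $L^\infty(G_1)$ act on $K$ by multiplication and on $KK$ through $m$. Let $A$ be the commutant of this action on $K\oplus KK$.

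\emph{Flat unitaries are representations.} An $A$-flat unitary $u\colon KX\to XK$ is $L^\infty(G_1)$-linear. For $f\in Q$, the function $f\circ t$ acts on $KX$ through the left action of $f$ on $X$. On $XK$ it acts as the right action of $f$, which $u^*$ carries to the right action of $f$ on $X$. As $K$ is faithful, the two actions of $Q$ on $X$ agree. So $X$ is a Hilbert bundle, and $\alpha=u^*$ is a unitary $s^\star X\to t^\star X$.

Every $L^\infty(G_1)$-linear map $x\colon K\to KK$ satisfies $(m^\star u)(x\bx1)=(1\bx x)u$, and the ranges of these maps span a dense subspace. So $u$ is flat exactly when $u^{(2)}=m^\star u$. This is the condition $m^\star\alpha=q^\star\alpha\circ p^\star\alpha$. Morphisms and tensor products correspond to those of $\Rep(G)$.

\emph{Representations are biunitary.} We have $\ov KX=s^\star X$ and $X\ov K=t^\star X$. Put $u^\sharp=\alpha$. View $k$ and $l$ as functions on $G_1$. Paired with $\zeta,\zeta'\in X$, both sides of \eqref{eq:mate} equal
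\[
\int_{G_1}k(g)\,\ov{l(g)}\;\big\langle\alpha(g)^*\zeta(t(g)),\,\zeta'(s(g))\big\rangle\,d\nu(g).
\]
Hence $\cT=\Rep(G)$, and the conjugation of Corollary~\ref{cor:conj} is the usual one.

\emph{$K$ is absorbing.} Let $\Omega=L^2(G_0)$, and let $\kappa$ be the identity. Let $\Theta(M)$ be the induced representation $t_\star s^\star M$. Its fibre over $x$ consists of the $\lambda^x$-square-integrable sections $g\mapsto\zeta(g)\in M_{s(g)}$, and $G$ acts by left translation. Define
\[
\theta_{M,X}\colon\Theta(M\otimes X)\to\Theta(M)\otimes X,\qquad(\theta_{M,X}\zeta)(g)=(1\otimes\alpha(g))\,\zeta(g).
\]
This is a map of representations, because $\alpha(g'g)=\alpha(g')\alpha(g)$ almost everywhere. It is the Fell absorption isomorphism of \cite[Theorem~5.3]{HW}, with coefficients in $M$. It is inverse to $1_M\bx u$, as Definition~\ref{def:abs} requires. Theorem~\ref{thm:bicomm} now applies.
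\end{proof}

The centre of $R$ is the algebra of invariant functions on $G_0$. So $R$ is a factor exactly when $G$ is ergodic.

\subsection{Twisted locally compact groups}
Let $G$ be a second countable locally compact group with left Haar measure, and let $\omega\colon G^3\to\mathbb T$ be a normalised Borel cocycle:
\begin{equation}\label{eq:cocycle}
\omega(xx',y,z)\,\omega(x,x',yz)=\omega(x,x',y)\,\omega(x,x'y,z)\,\omega(x',y,z).
\end{equation}
An object of $\Hilb^\omega(G)$ is a Hilbert space with a projection-valued measure on $G$. The tensor product is convolution, and the associator is multiplication by $\omega$.

\begin{proof}[Proof of Theorem~\ref{C}(3)]
Let $\cI$ be the ideal of objects that are absolutely continuous with respect to Haar measure. Take $\Omega=L^2(G)$ and $Q=L^\infty(G)$. Then $K=L^2(G\times G)$, with coordinates $(x,y)$, left action through $y$ and right action through $xy$. We give it the tracial weight of Haar measure.

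\emph{Projection and base change.} Let $H\in\Hilb^\omega(G)$, and write $z$ for its spectral variable. The multiplier $-\otimes H$ is $X=L^2(G,H)$, with left action through $y$ and right action through $yz$. Identify each of $KX$, $XK$, $\ov KX$ and $X\ov K$ with $L^2(G\times G,H)$, using for the last one that $(x,y)\mapsto(x,xy)$ preserves the measure. In these coordinates $u=\omega(x,y,z)$, and
\begin{align*}
(k\bx1)\zeta&=k(x,y)\,\zeta(xy),&\big(1\bx\ov{l^\sharp}\big)\zeta'&=l(x,yz)\,\zeta'(y),\\
(1\bx\bar l)\zeta&=\ov{l(x,yz)}\,\zeta(xy),&(k^\sharp\bx1)\zeta'&=\ov{k(x,y)}\,\zeta'(y).
\end{align*}
So \eqref{eq:mate} holds with the unitary $u^\sharp=\ov{\omega(x,y,z)}$. By Corollary~\ref{cor:measured}, $\cM(\cI)$ is a bicommutant category. We have also obtained a tensor functor $\Hilb^\omega(G)\to\cM(\cI)$.

\emph{This functor is an equivalence.} Let $(X,u)$ be a multiplier. The two actions of $Q$ give commuting spectral measures on $X$. We call their variables $y$ and $yz$, which defines $z$. Identify $KX$ and $XK$ with $L^2(G,X)$. Naturality for $\End(\Omega)$ gives a decomposition $u=\int^\oplus u_x\,dx$. Bimodularity and compatibility with the associator say that, almost everywhere,
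\[
u_x\,f(y,z)\,u_x^*=f(xy,z),\qquad\omega(x,x',yz)\,u_{xx'}=\omega(x,x',y)\,u_{x'}u_x .
\]
By \eqref{eq:cocycle}, the unitaries $v_x=\ov{\omega(x,y,z)}\,u_x$ satisfy $v_{xx'}=v_{x'}v_x$ almost everywhere. So $x\mapsto v_x^*$ agrees almost everywhere with a continuous unitary representation \cite[Appendix~B]{Zim}. This representation translates $y$ and commutes with $z$.

By the Stone--von Neumann--Mackey theorem \cite{Mac}, we can write $X=L^2(G,H)$ with $(v_x\zeta)(y)=\zeta(xy)$. Moreover, the operators that intertwine the $v_x$ and the functions of $y$ are exactly those that act on $H$ alone. In particular the spectral measure of $z$ acts on $H$, and $(X,u)$ is the multiplier $-\otimes H$. The same description shows that the morphisms between two such multipliers are the morphisms of $\Hilb^\omega(G)$.
\end{proof}

\end{document}
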